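\documentclass[11pt]{article}
\usepackage{latexsym, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\def \F {{\mathbb F}}
\def \Z {{\mathbb Z}}
\def \Tr {{\rm Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large \bf Bent functions from groups of non-square order\\[.2em] into arbitrary abelian $p$-groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bent functions from an abelian group $G$ of order $p^n$ into an abelian group $N$ correspond to semiregular relative
difference sets in $G\times N$ with forbidden subgroup $N$. For even $n$, every abelian $p$-group occurs as such a
group $N$, whereas the known constructions for odd $n$ require $N$ to be elementary abelian. In this article it is
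shown that for every odd prime $p$, every finite abelian $p$-group $N$ occurs for all sufficiently large $n$, odd or
even. More generally, to every $N$ there belongs an abelian $p$-group $W$ of square order such that each bent function
from an abelian group $Y$ into a sufficiently large elementary abelian $p$-group yields a bent function from
$W\times Y$ into $N$. The functions come from partitions of a module over a Galois ring into translates of
multiplicative orbits which, unlike spreads, leave no exceptional element.
\end{abstract}

\section{Introduction}

Let $G$ and $N$ be finite abelian groups. A function $f:G\rightarrow N$ is {\it bent}, or {\it perfect nonlinear}, if
\begin{equation}
\label{bent}
\Big|\sum_{x\in G}\mu(f(x))\chi(x)\Big| = \sqrt{|G|}
\end{equation}
for all characters $\chi$ of $G$ and all nontrivial characters $\mu$ of $N$. It is equivalent to require that
$x\mapsto f(x+a)-f(x)$ attains all values equally often whenever $a\ne 0$, or that the graph of $f$ is a relative
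difference set in $G\times N$ with forbidden subgroup $N$ and parameters $(|G|,|N|,|G|,|G|/|N|)$, see \cite{p04}.

The case studied most is that of $p$-groups, say $|G|=p^n$ and $|N|=p^m>1$. If $p=2$, then $(\ref{bent})$ for a real
character $\mu$ and the trivial character $\chi$ shows that $n$ is even. If $p$ is odd, both parities occur, since
$x\mapsto x^2$ is a bent function from $\F_{p^n}$ to itself. Its projections are bent functions from $\F_p^n$ to
$\F_p^m$ for all $m\le n$.

For even $n$ the structure of $N$ is no obstacle. The spread construction, which goes back to Dillon \cite{dillon},
provides bent functions from $\F_p^n$ into every abelian $p$-group of order at most $p^{n/2}$, see \cite{davis,mp}.
Further examples for even $n$ come from local rings \cite{lm} and from bent partitions \cite{am}.

In this article we are concerned with odd $n$ and odd $p$, and with the question whether $N$ must then be elementary
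abelian. Exponent bounds for the corresponding relative difference sets have been obtained in \cite{map,s,ms}. These
bounds leave room for groups such as $N=\Z_{p^2}$, but to our knowledge no example has been found, for any abelian
group $G$ of non-square prime power order and any $N$ which is not elementary abelian. Bent partitions do not help
here, as in odd dimension they exist only for $p=3$ and with three sets, see \cite{am,wu}. The usual way to change the
parity of $n$, adding a square in a new variable $y\in\F_p$, fails as well. For $N=\Z_{p^k}$ one would add
$p^{k-1}y^2$. This preserves $(\ref{bent})$ for the characters $\mu$ of order $p^k$, but the other characters do not
see the new variable at all.

We show that nevertheless every abelian $p$-group $N$ occurs. If $p$ is odd and $p^kN=0$, then for all sufficiently
large $a$ and $b$ there is a bent function
\[ f:\Z_{p^k}^a\times\Z_p^b\rightarrow N. \]
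To indicate the method, consider a function $(x,z)\mapsto F(z/x)$ belonging to the Desarguesian spread, and replace
$z$ by $z+h(y)$, where $h$ is a bent function in new variables with values in the underlying field. Substitutions of
this kind are used in the semi-direct sum of \cite{cmp}. On the set $x\ne 0$ the substitution has the desired effect
for all $\mu$ simultaneously. It has no effect on the subspace $x=0$, where the function is constant. We therefore
replace the partition of a field into its multiplicative group and the element $0$ by partitions in which no single
element is left over.

Section \ref{prel} collects what we need about Galois rings and about bent functions into elementary abelian groups.
In Section \ref{functions} we describe the partitions and show how they give bent functions. Their existence is proved
in Section \ref{partitions}. In Section \ref{main} we deduce the main results, Theorems \ref{transfer} and
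\ref{existence}, and point out what remains open.

\section{Preliminaries}
\label{prel}

All groups and modules in this article are finite. Two facts are immediate from $(\ref{bent})$. The composition of a
bent function with a surjective homomorphism of its codomain is bent, and if $f_1:G_1\rightarrow N$ and
$f_2:G_2\rightarrow N$ are bent, then so is $f_1(x_1)+f_2(x_2)$ on $G_1\times G_2$. The following lemma is a standard
application of the Maiorana-McFarland construction, cf.\ \cite{n,davis}.

\begin{lemma}
\label{elementary}
Let $P$ be an abelian group of order $p^e$, let $\rho\ge 1$ and $b\ge e+3\rho+1$. If $p$ is odd or $e+b$ is even, then
there is a bent function from $P\times\Z_p^b$ to $\F_p^\rho$.
\end{lemma}
{\it Proof.}
First let $b\ge e+2\rho$ and $e+b=2n$. The group $X=P\times\Z_p^{n-e}$ has order $p^n$. For any bijection
$\pi:X\rightarrow\F_{p^n}$, the function $(x,z)\mapsto\pi(x)z$ from $X\times\F_{p^n}\cong P\times\Z_p^b$ to $\F_{p^n}$
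is bent, because in $(\ref{bent})$ the sum over $z$ equals $p^n$ for exactly one $x$ and vanishes otherwise. As
$n\ge\rho$, we can project onto $\F_p^\rho$. If $p$ and $e+b$ are odd, let $l$ be the odd one of the numbers
$\rho,\rho+1$. We apply the first case with $b-l$ in place of $b$, and add a projection of the function $y^2$ on
$\F_{p^l}$.
\hfill$\Box$\\[.5em]
From now on we fix a prime $p$ and integers $k\ge 2$ and $s\ge 1$, and we put $r=p^s$. For background on Galois rings we
refer to \cite{wan}. We write ${\rm GR}(p^j,n)$ for the Galois ring of characteristic $p^j$ with residue field
$\F_{p^n}$, and we set
\[ R={\rm GR}(p^k,s),\qquad K=R/pR=\F_r. \]
The additive group of $R$ is $\Z_{p^k}^s$. Every nonzero $c\in R$ can be written as $c=p^tu$ with $0\le t\le k-1$ and
$u$ in the unit group $R^\times$.

For $1\le j\le k$ and $n\ge 1$, the ring $T={\rm GR}(p^j,sn)$ is an $R$-algebra with residue field
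$\overline{T}=\F_{r^n}$. We denote reduction modulo $p$ by a bar. Multiplication by $p^{j-1}$ induces an isomorphism
from $\overline{T}$ onto the ideal $p^{j-1}T$, so that $p^{j-1}v\in T$ is defined for $v\in\overline{T}$. If $\psi_T$
is the canonical additive character of $T$, then the characters of $T$ are the maps $w\mapsto\psi_T(\gamma w)$,
$\gamma\in T$, and
\begin{equation}
\label{socle}
\psi_T(\gamma p^{j-1}v)=\psi_{\overline{T}}(\bar\gamma v)\qquad\mbox{for all }\gamma\in T,\ v\in\overline{T}.
\end{equation}
We abbreviate $\psi_R$ to $\psi$.

Every $R$-module $M$ is a direct sum of modules $R/p^jR$. Its dual $M^*={\rm Hom}_R(M,R)$ is isomorphic to $M$. Writing
$\langle x,z\rangle=z(x)$ for $x\in M$ and $z\in M^*$, the pairing $\psi(\langle x,z\rangle)$ identifies each of $M$
and $M^*$ with the character group of the other.

Let $T$ be as above, let $\overline{\Omega}$ be a subgroup of $\overline{T}^\times$, and let $\Omega\subseteq T^\times$
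be its full preimage. We call $(T,\Omega)$ {\it admissible} if there exists $\theta\in\overline{T}$ such that
\begin{equation}
\label{adm}
g(\theta)\in\overline{\Omega}\quad\mbox{for every monic }g\in K[X]\mbox{ of degree less than }k.
\end{equation}
We use two kinds of admissible pairs. For the first, put
\[ A={\rm GR}(p^k,sk),\qquad E=A/pA=\F_q,\qquad q=r^k. \]
If $T=A/p^jA$, $1\le j\le k$, then $(T,T^\times)$ is admissible, since we may take for $\theta$ any element of degree
$k$ over $K$. The second kind is given by the next lemma.

\begin{lemma}
\label{norm}
There is an integer $d>k$ such that for $E'=\F_{r^d}$ and the group $\Omega_0$ of elements of $E'$ with norm $1$ over
$K$, the pair $(E',\Omega_0)$ is admissible and $\gcd(|\Omega_0|,q-1)=1$.
\end{lemma}
{\it Proof.}
Let $\Pi$ be the product of all monic polynomials in $K[X]$ of degree less than $k$. By Dirichlet's theorem for
polynomials \cite[Theorem 4.8]{rosen}, each invertible residue class modulo $\Pi$ contains monic irreducible
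polynomials of every sufficiently large degree. Hence there are an odd prime $d>\max\{k,r\}$ and a monic irreducible
polynomial $\phi$ of degree $d$ with $\phi\equiv-1\bmod\Pi$. Let $\theta\in E'$ be a root of $\phi$. If
$g=\prod_i(X-\xi_i)\in K[X]$ is monic of degree less than $k$, then $\phi(\xi_i)=-1$ for all $i$, and the norm of
$g(\theta)$ is
\[ \prod_{l=0}^{d-1}\prod_i(\theta^{r^l}-\xi_i)=\prod_i(-1)^d\phi(\xi_i)=1. \]
This proves $(\ref{adm})$. As $\gcd(d,k)=1$, a common prime divisor of $|\Omega_0|=(r^d-1)/(r-1)$ and $q-1=r^k-1$
divides $r-1$. Since $|\Omega_0|\equiv d\bmod (r-1)$, it equals $d$, which contradicts $d>r$.
\hfill$\Box$\\[.5em]
We fix $d$, $E'$ and $\Omega_0$ as in Lemma \ref{norm}. They depend only on $p$, $k$ and $s$.

\section{Bent functions from partitions into orbits}
\label{functions}

The purpose of condition $(\ref{adm})$ is to obtain a function from $T$ to $R$ for which every nontrivial component has
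its Fourier transform supported on a single coset of $\Omega$.

\begin{lemma}
\label{spectrum}
Let $(T,\Omega)$ be admissible. There is a function $F:T\rightarrow R$ such that for every $c=p^tu$ with
$0\le t\le k-1$ and $u\in R^\times$ we have
\begin{equation}
\label{expansion}
\psi(cF(w))=\sum_{\gamma\in u\Omega}\lambda_\gamma\psi_T(\gamma w)\qquad\mbox{for all }w\in T,
\end{equation}
with complex numbers $\lambda_\gamma$ which depend on $c$.
\end{lemma}
{\it Proof.}
Let $p^j$ be the characteristic of $T$, and let $\theta$ satisfy $(\ref{adm})$. Choose representatives $w_0$ for the
cosets of $p^{j-1}T$, and define $\delta:T\rightarrow\overline{T}$ by $\delta(w_0+p^{j-1}v)=v$. Then
$\delta(w+p^{j-1}v)=\delta(w)+v$ for all $w\in T$ and $v\in\overline{T}$. Let $\Tr$ be the trace from $\overline{T}$ to
$K$, fix a preimage $[x]\in R$ of each $x\in K$, and put
\[ F(w)=\sum_{i=0}^{k-1}p^i\,[\Tr(\theta^i\delta(w))]. \]
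In $cF(w)$ only the terms with $i\le l:=k-1-t$ survive. Let $U$ be the $K$-span of the elements $\theta^i$,
$0\le i<l$, and let $v\in\overline{T}$ belong to the orthogonal complement $U^\perp$ with respect to the trace form.
Replacing $w$ by $w+p^{j-1}v$ does not change the terms with $i<l$. Since $x\mapsto p^{k-1}[x]$ is additive, we get
\[ \psi(cF(w+p^{j-1}v))=\psi(cF(w))\,\psi_{\overline{T}}(\bar u\theta^lv). \]
Write $\psi(cF(w))=\sum_{\gamma\in T}\lambda_\gamma\psi_T(\gamma w)$ and compare coefficients, using $(\ref{socle})$.
If $\lambda_\gamma\ne 0$, then $\psi_{\overline{T}}((\bar\gamma-\bar u\theta^l)v)=1$ for all $v\in U^\perp$, hence
$\bar\gamma\in\bar u\theta^l+U$. Thus $\bar\gamma=\bar u g(\theta)$ for a monic $g\in K[X]$ of degree $l$, and
$\gamma\in u\Omega$ by $(\ref{adm})$.
\hfill$\Box$\\[.5em]
Let $M$ be an $A$-module, which we also regard as an $R$-module. A {\it piece} in $M$ is a subset of one of the
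following two types:
\begin{itemize}
\item[I.] $A^\times v$, where $v$ is a nonzero element of $M$;
\item[II.] $\iota(\Omega_0)$, where $\iota:E'\rightarrow M$ is an injective $R$-linear map.
\end{itemize}
Every piece is of the form $\iota(\Omega)$ for an admissible pair $(T,\Omega)$ and an injective $R$-linear map
$\iota:T\rightarrow M$. For type I one takes $T=A/p^jA$, where $p^j$ is the order of $v$, and $\iota(a)=av$. No piece
contains $0$.

\begin{lemma}
\label{piece}
Let $S$ be a piece in $M$, and let $Y$ be an abelian group which has a bent function to $\F_p^{sd}$. There is a
function $g:S\times M^*\times Y\rightarrow R$ with the following property. For all $c=p^tu$ with $0\le t\le k-1$ and
$u\in R^\times$, all $\alpha\in M^*$, $\beta\in M$, and all characters $\chi$ of $Y$, the sum
\[ \Sigma=\sum_{v\in S}\sum_{z\in M^*}\sum_{y\in Y}
\psi\big(cg(v,z,y)-\langle v,\alpha\rangle-\langle\beta,z\rangle\big)\chi(y) \]
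satisfies $|\Sigma|=|M|\sqrt{|Y|}$ if $\beta\in uS$, and $\Sigma=0$ otherwise.
\end{lemma}
{\it Proof.}
Write $S=\iota(\Omega)$ as above, let $p^j$ be the characteristic of $T$, and take $F$ from Lemma \ref{spectrum}. The
field $\overline{T}$ is $E$ or $E'$, so its order is at most $p^{sd}$, and there is a bent function
$h:Y\rightarrow\overline{T}$. For $z\in M^*$ let $w(z)$ be the unique element of $T$ with
\[ \psi(\langle\iota(a),z\rangle)=\psi_T(aw(z))\qquad\mbox{for all }a\in T. \]
We define
\[ g(\iota(\omega),z,y)=F\left(\frac{w(z)+p^{j-1}h(y)}{\omega}\right),\qquad\omega\in\Omega. \]
By $(\ref{expansion})$,
\[ \psi(cg(\iota(\omega),z,y))=\sum_{\gamma\in u\Omega}\lambda_\gamma\,
\psi(\langle\iota(\gamma\omega^{-1}),z\rangle)\,\psi_T(\gamma\omega^{-1}p^{j-1}h(y)). \]
When we insert this in $\Sigma$ and sum over $z$, only the terms with $\iota(\gamma\omega^{-1})=\beta$ remain. There
are no such terms unless $\beta\in\iota(u\Omega)=uS$. If $\beta=\iota(a)$ with $a\in u\Omega$, they are the terms with
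$\gamma=a\omega$, and with $(\ref{socle})$ we obtain
\[ \Sigma=|M|\,\Big(\sum_{\omega\in\Omega}\lambda_{a\omega}\psi_T(-\omega w(\alpha))\Big)
\Big(\sum_{y\in Y}\psi_{\overline{T}}(\bar ah(y))\chi(y)\Big). \]
As $a\omega$ runs through $u\Omega$, the first sum equals $\psi(cF(-w(\alpha)/a))$ by $(\ref{expansion})$, and so has
absolute value $1$. The second has absolute value $\sqrt{|Y|}$, because $h$ is bent and $\bar a\ne 0$.
\hfill$\Box$\\[.5em]
We call a disjoint union of pieces a {\it cone}, the empty union being allowed. In particular, every subset of
$M\setminus\{0\}$ which is invariant under $A^\times$ is a cone. A {\it system} in $M$ is a finite family of pairs
$(b_i,C_i)$, where $b_i\in M$ and $C_i$ is a cone. For $t\ge 0$, {\it level $t$} of the system is the family of sets
\[ p^tb_i+C_i. \]
We say that a level {\it tiles} $X\subseteq M$ if its members are pairwise disjoint and have union $X$. By splitting the
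cones, we may always pass to a system in which all $C_i$ are pieces.

\begin{proposition}
\label{criterion}
Suppose that the $A$-module $M$ has a system for which each of the levels $0,1,\ldots,k-1$ tiles $M$. If the abelian
group $Y$ has a bent function to $\F_p^{sd}$, then there is a bent function from $M\times M^*\times Y$ to $R$.
\end{proposition}
{\it Proof.}
Let the system consist of the pairs $(b_i,S_i)$ with pieces $S_i$, and let $g_i$ be the function of Lemma \ref{piece}
for $S_i$. Since level $0$ tiles $M$, we can define $f$ by
\[ f(b_i+v,z,y)=\langle b_i,z\rangle+g_i(v,z,y),\qquad v\in S_i,\ z\in M^*,\ y\in Y. \]
Let $c=p^tu\ne 0$, $\alpha\in M^*$, $\beta\in M$, and let $\chi$ be a character of $Y$. Then
\begin{align*}
&\sum_{x,z,y}\psi\big(cf(x,z,y)-\langle x,\alpha\rangle-\langle\beta,z\rangle\big)\chi(y)\\
&\quad=\sum_i\psi(-\langle b_i,\alpha\rangle)\sum_{v\in S_i}\sum_{z,y}
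\psi\big(cg_i(v,z,y)-\langle v,\alpha\rangle-\langle\beta-cb_i,z\rangle\big)\chi(y).
\end{align*}
By Lemma \ref{piece}, the $i$th summand vanishes unless $\beta-cb_i\in uS_i$, that is, unless
$u^{-1}\beta\in p^tb_i+S_i$. Since level $t$ tiles $M$, this happens for exactly one $i$. That summand has absolute
value $|M|\sqrt{|Y|}=\sqrt{|M\times M^*\times Y|}$.
\hfill$\Box$

\begin{remark}
\label{needed}
The size of a piece of type I is divisible by $q-1$, so these pieces alone cannot tile a $p$-group. This is the reason
for introducing type II. Also note that level $k-1$ has to cover $0$, which requires $p^{k-1}b_i\ne 0$ for some $i$.
Hence a module as in Proposition \ref{criterion} has exponent $p^k$.
\end{remark}

\section{Construction of the partitions}
\label{partitions}

We start from systems which leave a part of the module uncovered, and reshape this part until it can be filled with
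translates of pieces. We say that a system in $M$ {\it has holes $(H,O)$} if level $0$ tiles $M\setminus H$ and every
level $t\ge 1$ tiles $M\setminus O$. Our first aim is to alter $H$ while keeping $O$ fixed, at the cost of enlarging $M$.

Vector spaces over $E$ are regarded as $A$-modules annihilated by $p$, and $M$ is identified with the submodule
$M\oplus 0$ of $M\oplus V$. If $L\subseteq B$ are submodules of $M$ with $pB\subseteq L$, then $B/L$ is a vector space
over $E$, whose elements we view as subsets of $B$. The next lemma uses a partition of the affine space
$(B/L)\oplus E$ into lines with pairwise distinct directions, as one obtains it from a line spread. One point is removed
from each line.

\begin{lemma}
\label{slide}
Let $L\subseteq B$ be submodules of the $A$-module $M$ with $pB\subseteq L$, and let $\pi$ be an $E$-linear map on $B/L$
with no eigenvalue in $E$. For $b\in M$ and $\mathcal{P}\subseteq B/L$ put
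\[ P_0=\bigcup_{x\in\mathcal{P}}(b+x),\qquad P_1=\bigcup_{x\in\mathcal{P}}(b+x+\pi x). \]
Then there is a system in $M\oplus E$ for which every level $t\ge 1$ tiles $M\times E^\times$, and level $0$ tiles
\[ \big((M\times E^\times)\cup(P_0\times\{0\})\big)\setminus(P_1\times\{1\}). \]
\end{lemma}
{\it Proof.}
For $x\in B/L$ let $\sigma_x=1$ if $x\in\mathcal{P}$, and $\sigma_x=0$ otherwise. Choose any element $b_x$ of
$(b+x+\sigma_x\pi x)\times\{\sigma_x\}$, and put
\[ C_x=\bigcup_{\lambda\in E^\times}(\lambda\pi x)\times\{\lambda\},\qquad C=(M\setminus B)\times E^\times. \]
These sets are invariant under $A^\times$ and do not contain $0$, so they are cones. Our system consists of the pairs
$(b_x,C_x)$, $x\in B/L$, and the pair $((b,0),C)$.

At level $0$, the last pair covers $(M\setminus(b+B))\times E^\times$, and
\[ b_x+C_x=\bigcup_{\lambda\in E\setminus\{\sigma_x\}}(b+x+\lambda\pi x)\times\{\lambda\}. \]
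The map $1+\lambda\pi$ is bijective for every $\lambda\in E$. Hence the sets $b_x+C_x$ are pairwise disjoint, and they
cover all of $(b+B)\times E$ except for the sets $(b+x)\times\{0\}$ with $x\notin\mathcal{P}$ and the sets
$(b+x+\pi x)\times\{1\}$ with $x\in\mathcal{P}$. This proves the claim for level $0$.

Let $t\ge 1$. Since $pB\subseteq L$, we have $p^tb_x\in(p^tb+L)\times\{0\}$, and $C_x$ is invariant under translation
by $L$. Therefore $p^tb_x+C_x=(p^tb,0)+C_x$. As $\lambda\pi$ is bijective for $\lambda\ne 0$, the sets $C_x$ and $C$
partition $M\times E^\times$, and so do their translates by $(p^tb,0)$.
\hfill$\Box$

\begin{lemma}
\label{move}
Suppose that the $A$-module $M$ has a system with holes $(H,O)$. Let $L\subseteq B$ be submodules with
$pB\subseteq L$, and let $b\in M$. Let $P$ and $P'$ be unions of cosets of $L$ contained in $b+B$, with $|P|=|P'|$ and
$P\subseteq H$. Then there are an $E$-vector space $V$, a nonzero $v\in V$, and a system in $M\oplus V$ with holes
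\[ \big((H\setminus P)\cup(P'+v),\,O\big). \]
\end{lemma}
{\it Proof.}
We may assume that $Q=B/L$ has dimension at least $2$. Otherwise we replace $M$ and $B$ by $M\oplus E^2$ and
$B\oplus E^2$ and add the pair $(0,(M\oplus E^2)\setminus M)$ to the system, which does not change the holes. There is
then a linear map $\pi$ on $Q$ with no eigenvalue in $E$, for instance one with irreducible characteristic polynomial.
Write $P$ and $P'$ as disjoint unions
\[ P=\bigcup_{i=1}^n(b+x_i),\qquad P'=\bigcup_{i=1}^n(b+y_i),\qquad x_i,y_i\in Q. \]

{\it Step 1.} Let $M_1=M\oplus Q\oplus E$. The set $M_1\setminus M$ is the disjoint union of the cones
$M\times(D\setminus\{0\})$, where $D$ runs through the one-dimensional subspaces of $Q\oplus E$. The vectors
$e_i=(y_i,1)$ span distinct such subspaces. For each $i$ we apply Lemma \ref{slide} in $M\oplus Ee_i$, where $e_i$
plays the role of $1\in E$, with $\mathcal{P}=\{-\pi^{-1}x_i\}$ and with an element of $b+x_i+\pi^{-1}x_i$ in place of
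$b$. Then $P_0=b+x_i$ and $P_1=b+L$. We add the resulting $n$ systems to the given one, and for each remaining subspace
$D$ we add the pair $(0,M\times(D\setminus\{0\}))$. This gives a system in $M_1$ with holes
$((H\setminus P)\cup P'',O)$, where
\[ P''=\bigcup_{i=1}^n(b+L)\times\{y_i\}\times\{1\}. \]

{\it Step 2.} Let $B_1=B\oplus Q\oplus 0$ and $b_1=(b,0,1)$. Then $pB_1\subseteq L$ and $B_1/L=Q\oplus Q$, and $P''$ is
the union of the cosets $b_1+(0,y_i)$. Choose an irreducible polynomial $X^2-\kappa X-\nu$ over $E$. It annihilates the
linear map
\[ \tau(x,y)=(\kappa x+y,\,\nu x) \]
on $Q\oplus Q$, so $\pi_1=\tau-1$ has no eigenvalue in $E$. We apply Lemma \ref{slide} to $M_1$, $B_1$, $L$, $b_1$,
$\pi_1$ and $\mathcal{P}=\{(0,y_i)\,:\,1\le i\le n\}$. Here $P_0=P''$, and since $\tau(0,y_i)=(y_i,0)$, we have
$P_1=P'\times\{0\}\times\{1\}$. Adding the resulting system to that of Step 1 proves the lemma, with
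$V=Q\oplus E\oplus E$ and $v=(0,1,1)$.
\hfill$\Box$\\[.5em]
We can now build the system required in Proposition \ref{criterion}, one level at a time.

\begin{theorem}
\label{tiling}
For every sufficiently large $m$, the free module $A^m$ has a system for which each of the levels $0,1,\ldots,k-1$
tiles $A^m$.
\end{theorem}
{\it Proof.}
We show by induction on $e$, $1\le e\le k$, that there is an $A$-module $M_e$ with $p^eM_e=0$ and with a system for
which each of the levels $0,\ldots,e-1$ tiles $M_e$. This suffices, since $M_k$ embeds in $A^m$ for all large $m$, and
we can then add the pair $(0,A^m\setminus M_k)$.

Let $e=1$. By Lemma \ref{norm}, the numbers $q-1$ and $|\Omega_0|$ are coprime. Hence for some $n$ there are
nonnegative integers $n_1,n_2$ with
\[ q^n=n_1(q-1)+n_2|\Omega_0|. \]
Take an $E$-vector space $M$ which is so large that it contains a subspace $H$ of order $q^n$, and also a disjoint union
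$P'$ of $n_1$ translates of a piece of type I and $n_2$ translates of a piece of type II. Pieces of type I in $M$ have
$q-1$ elements, so $|P'|=|H|$. The single pair $(0,M\setminus H)$ is a system with holes $(H,H)$. Lemma \ref{move} with
$L=0$, $B=M$ and $P=H$ gives a system in an $E$-vector space $M_1$ whose level $0$ tiles the complement of a translate
$P'+v$. We add $n_1+n_2$ pairs whose sets at level $0$ are the translated pieces forming $P'+v$. Then level $0$ tiles
$M_1$.

Now let $e<k$, and let $M_e$ be given with a system $(\beta_i,S_i)$, where all $S_i$ are pieces. If
$M_e\cong\bigoplus_lA/p^{j_l}A$ with $1\le j_l\le e$, put $M'=\bigoplus_lA/p^{j_l+1}A$. Then $p^{e+1}M'=0$, and we
identify $M_e$ with $pM'$. Choose $b_i\in M'$ with $pb_i=\beta_i$. Let $J$ be a vector space over the field
$\F_{r^{kd}}$, which contains $E$ and $E'$, with $|J|\ge|M_e|$. We regard $J$ as an $A$-module via $E$.

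Each set $S_i+J$ is a cone in $M'\oplus J$. If $S_i$ is of type I, this holds because $S_i+J$ is invariant under
$A^\times$ and does not contain $0$. If $S_i=\iota(\Omega_0)$ is of type II, then $S_i+J$ is the disjoint union of the
pieces $\{\iota(\omega)+\omega y\,:\,\omega\in\Omega_0\}$, $y\in J$, of type II. We put $L_i=pAv$ in the first case,
where $S_i=A^\times v$, and $L_i=0$ in the second. In both cases $L_i$ is a submodule of $M_e$ with
\begin{equation}
\label{Li}
S_i+L_i=S_i\qquad\mbox{and}\qquad pS_i\subseteq L_i.
\end{equation}

Let $O=M_e\oplus J$. The single pair $(0,(M'\oplus J)\setminus O)$ is a system with holes $(O,O)$. The set $O$ consists
of $|J|$ cosets of $M_e$. Since $\sum_i|S_i|=|M_e|$, and $|M_e|$ divides $|J|$, we can partition $O$ into sets $H_i$,
each a union of cosets of $M_e$, with $|H_i|=|S_i||J|$. We treat the indices $i$ one after another, and use Lemma
\ref{move} to replace the part $H_i$ of the hole at level $0$ by a translate of $S_i+J$. This affects neither the other
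parts of that hole nor the hole $O$ at the levels $t\ge 1$. At every stage the ambient module has the form $M'\oplus U$,
where $U\supseteq J$ is an $E$-vector space which grows with each application of the lemma.

Fix $i$, and let $\Lambda_a=p^aM'+L_i$ for $0\le a\le e+1$. Then $\Lambda_0=M'$, $\Lambda_1=M_e$ and
$\Lambda_{e+1}=L_i$, and $p\Lambda_{a-1}\subseteq\Lambda_a\subseteq\Lambda_{a-1}$ for $a\ge 1$. We claim that for
$a=1,\ldots,e+1$ we can successively replace $H_i$ by a set of the same size, again called $H_i$, such that
\begin{equation}
\label{stage}
H_i\mbox{ is a union of cosets of }\Lambda_a\quad\mbox{and}\quad H_i\subseteq b_i+\Lambda_{a-1}+U.
\end{equation}
For $a=1$ this is already true. Suppose it holds for some $a\le e$. To each coset $P$ of $\Lambda_a$ in $H_i$ in turn
we apply Lemma \ref{move} with
\[ L=\Lambda_a,\qquad B=\Lambda_{a-1}+U,\qquad b=b_i,\qquad P'=b_i+\Lambda_a. \]
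The new set $H_i$ lies in $b_i+\Lambda_a+U$ for the enlarged space $U$. It is a union of cosets of $\Lambda_a$, hence of
$\Lambda_{a+1}$. This is $(\ref{stage})$ for $a+1$, and the claim follows.

When $(\ref{stage})$ has been reached for $a=e+1$, let $B=\{x\in M'\oplus U\,:\,px\in L_i\}$. This submodule contains
$\Lambda_e+U$, so $H_i$ is a union of cosets of $L_i$ in $b_i+B$. By $(\ref{Li})$, the same is true of
$P'=b_i+S_i+J$, and $|P'|=|H_i|$. One more application of Lemma \ref{move}, with $L=L_i$ and $P=H_i$, replaces $H_i$ by
$b_i+v_i+S_i+J$, where $pv_i=0$.

After all $i$ have been treated, let $M_{e+1}=M'\oplus U$ be the ambient module. Clearly $p^{e+1}M_{e+1}=0$. Level $0$
of our system misses exactly the pairwise disjoint sets $b_i+v_i+S_i+J$, and the levels $t\ge 1$ miss exactly $O$. We
add the pairs
\[ (b_i+v_i,\;S_i+J). \]
Then level $0$ tiles $M_{e+1}$. At level $t$, $1\le t\le e$, the new pairs contribute the sets
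$p^{t-1}\beta_i+S_i+J$. By the induction hypothesis for level $t-1$, these partition $M_e\oplus J=O$. Hence each of the
levels $0,\ldots,e$ tiles $M_{e+1}$.
\hfill$\Box$

\section{Bent functions into arbitrary abelian $p$-groups}
\label{main}

Combining the last two sections, we can exchange an elementary abelian codomain for any abelian $p$-group. The domain
is enlarged by a factor of square order which does not depend on the given function.

\begin{theorem}
\label{transfer}
Let $p$ be a prime, $k\ge 2$ and $s\ge 1$. There are integers $\rho$ and $m_0$, depending only on $p,k,s$, with the
following property. If an abelian group $Y$ has a bent function to $\F_p^\rho$, then for every $m\ge m_0$ and every
abelian group $N$ of rank at most $s$ with $p^kN=0$, there is a bent function from $\Z_{p^k}^{2ksm}\times Y$ to $N$.
\end{theorem}
{\it Proof.}
Let $\rho=sd$, and let $m_0$ be such that Theorem \ref{tiling} holds for all $m\ge m_0$. For $M=A^m$, the additive
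group of $M\times M^*$ is $\Z_{p^k}^{2ksm}$. Proposition \ref{criterion} yields a bent function from
$M\times M^*\times Y$ to $R\cong\Z_{p^k}^s$, and $N$ is a homomorphic image of this group.
\hfill$\Box$\\[.5em]
Consequently, once the domain has enough cyclic factors of orders $p^k$ and $p$, the parity condition for $p=2$ is the
only obstruction to the existence of a bent function.

\begin{theorem}
\label{existence}
Let $p$ be a prime, let $N$ be a nontrivial abelian group with $p^kN=0$, $k\ge 2$, and let $P$ be any abelian
$p$-group. There are integers $a_0,b_0$ such that for all $a\ge a_0$ and $b\ge b_0$ the group
\[ G=P\times\Z_{p^k}^a\times\Z_p^b \]
has a bent function to $N$ if and only if $p$ is odd or $|G|$ is a square.
\end{theorem}
{\it Proof.}
If $p=2$, then $N$ has a character $\mu$ of order $2$, and by $(\ref{bent})$ the integer $\sum_x\mu(f(x))$ has absolute
value $\sqrt{|G|}$. So the condition is necessary.

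Conversely, let $s$ be the rank of $N$, take $\rho$ and $m_0$ from Theorem \ref{transfer}, and put
\[ a_0=2ksm_0,\qquad b_0=\log_p|P|+2k^2s+3\rho+1. \]
Write $a=2ksm+a'$ with $m\ge m_0$ and $0\le a'<2ks$. Then $G=\Z_{p^k}^{2ksm}\times Y$ with
$Y=(P\times\Z_{p^k}^{a'})\times\Z_p^b$, and $|Y|$ is a square whenever $|G|$ is. By Lemma \ref{elementary} there is a
bent function from $Y$ to $\F_p^\rho$, and Theorem \ref{transfer} applies.
\hfill$\Box$\\[.5em]
Taking $P=0$ and $a=a_0$, and letting $b$ vary, we obtain the answer to the question in the introduction.

\begin{corollary}
\label{rds}
Let $p$ be an odd prime and let $N$ be any abelian group of order $p^m>1$. For every sufficiently large integer $n$, odd
or even, there is an abelian group $G$ of order $p^n$ such that $G\times N$ contains a relative difference set with
parameters $(p^n,p^m,p^n,p^{n-m})$ and forbidden subgroup $N$. In particular, for every $k$ there are bent functions
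from abelian $p$-groups of non-square order to $\Z_{p^k}$.
\end{corollary}

We close with some comments on the limits of the construction. Every application of Lemma \ref{move} enlarges the
module, so our groups are very large, and we do not know the least odd $n$ for which Corollary \ref{rds} holds with
$N=\Z_{p^2}$. By Remark \ref{needed}, our domains always contain elements of order $p^k$. Whether there is a bent
function from the vector space $\F_p^n$ to $\Z_{p^2}$ for some odd $n$ is therefore not decided here. Finally, for $p=2$
and odd $n$, relative difference sets with the above parameters can only exist in groups in which $N$ is not a direct
factor. They do not correspond to bent functions, and our results do not cover them.

\begin{thebibliography}{99}

\bibitem{am} N. Anbar, W. Meidl, Bent partitions. Des. Codes Cryptogr. 90 (2022), 1081--1101.

\bibitem{cmp} A. \c Ce\c smelio\u glu, W. Meidl, A. Pott, There are infinitely many bent functions for which the dual is
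not bent. IEEE Trans. Inform. Theory 62 (2016), 5204--5208.

\bibitem{davis} J.A. Davis, Construction of relative difference sets in $p$-groups. Discrete Math. 103 (1992), 7--15.

\bibitem{dillon} J.F. Dillon, Elementary Hadamard difference sets. Ph.D. dissertation, University of Maryland, 1974.

\bibitem{lm} K.H. Leung, S.L. Ma, Constructions of partial difference sets and relative difference sets on $p$-groups.
Bull. London Math. Soc. 22 (1990), 533--539.

\bibitem{map} S.L. Ma, A. Pott, Relative difference sets, planar functions, and generalized Hadamard matrices.
J. Algebra 175 (1995), 505--525.

\bibitem{ms} S.L. Ma, B. Schmidt, Relative $(p^a,p^b,p^a,p^{a-b})$-difference sets: a unified exponent bound and a local
ring construction. Finite Fields Appl. 6 (2000), 1--22.

\bibitem{mp} W. Meidl, A. Pott, Generalized bent functions into $\Z_{p^k}$ from the partial spread and the
Maiorana-McFarland class. Cryptogr. Commun. 11 (2019), 1233--1245.

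\bibitem{n} K. Nyberg, Perfect nonlinear S-boxes. In: Advances in Cryptology--EUROCRYPT '91, Lecture Notes in Comput.
Sci. 547, pp. 378--386, Springer, Berlin, 1991.

\bibitem{p04} A. Pott, Nonlinear functions in abelian groups and relative difference sets. Discrete Appl. Math. 138
(2004), 177--193.

\bibitem{rosen} M. Rosen, Number theory in function fields. Graduate Texts in Mathematics 210, Springer, New York, 2002.

\bibitem{s} B. Schmidt, On $(p^a,p^b,p^a,p^{a-b})$-relative difference sets. J. Algebraic Combin. 6 (1997), 279--297.

\bibitem{wan} Z.-X. Wan, Lectures on finite fields and Galois rings. World Scientific, 2003.

\bibitem{wu} Z. Wu, Fine difference structure and prime-power depth of bent partitions. arXiv:2608.28133, 2026.

\end{thebibliography}
\end{document}
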